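\documentclass[twoside,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Relaxation limit of the full Euler system]{Validity and failure of Darcy's law in the relaxation limit for the full compressible Euler system}
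\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31; 35B25; 76N10; 76S05}
\keywords{Non-isentropic Euler system; Relaxation limit; Darcy's law; Convex integration; Saffman--Taylor instability}

\begin{abstract}
We study the relaxation limit of the non-isentropic Euler system with damping for uniformly bounded entropy solutions of arbitrary size. We prove that the pressure is strongly compact and that every limit is a multiphase Darcy flow, whose effective mobility lies between the two Wiener bounds. In one dimension, every limit solves the classical Darcy system. In dimension $d\geq2$ this is false: every smooth multiphase flow with a strict energy inequality is a limit. For the Cauchy problem, we find the sharp H\"older threshold. If the Darcy solution has Lipschitz velocity and entropy, all entropy solutions converge to it, at the rate $\mathcal O(\eps)$ for ill-prepared data and $\mathcal O(\eps^2)$ for well-prepared data. For every $\alpha<1$, there are fixed, well-prepared $C^\alpha$ data, arbitrarily close to equilibrium, and solutions conserving all entropies whose pressure does not converge to that of any solution of the Darcy system.
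\end{abstract}

\maketitle

\section{Introduction}

A gas subject to strong friction loses its inertia, and its velocity is expected to be determined by the pressure gradient. This is Darcy's law. Its derivation from the Euler equations is the model problem of diffusive relaxation. The existing theory mainly concerns barotropic gases or small smooth solutions. In this paper we consider the full system of gas dynamics and large weak solutions, for which the answer turns out to be different.

\subsection{The full Euler system with damping}
For an ideal gas with adiabatic exponent $\gamma>1$ and relaxation time $\eps\in(0,1]$, the Euler equations in the diffusive scaling read
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\pa_t\rho+\dive(\rho u)=0,\\
&\eps^2\pa_t(\rho u)+\eps^2\dive(\rho u\otimes u)+\na p=-\rho u,\\
&\pa_tE+\dive\big((E+p)u\big)=-\rho|u|^2,\qquad E=\frac{\eps^2}{2}\rho|u|^2+\frac{p}{\gamma-1}.
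\end{aligned}\right.
\end{equation}
Here $\rho>0$ is the density and $p>0$ the pressure. The unscaled time and velocity are $t/\eps$ and $\eps u$. We set
\[
Z:=p^{1/\gamma},\qquad \theta:=\frac{Z}{\rho},\qquad H(Z):=\frac{Z^\gamma}{\gamma-1},\qquad h:=H',
\]
so that $Zh(Z)=H(Z)+p$ and $Z\na h(Z)=\na p$. The function $\theta$ is the potential temperature, and $\log\theta$ is proportional to the specific entropy.

A \emph{weak solution} is a bounded distributional solution with $\rho$ and $p$ bounded away from zero. It is an \emph{entropy solution} if
\begin{equation}\label{ent}
\pa_t\big(\rho\chi(\theta)\big)+\dive\big(\rho\chi(\theta)u\big)\geq0
\qquad\text{for }\chi(\theta)=\log\theta\text{ and }\chi(\theta)=\theta.
\end{equation}
Both $-\rho\log\theta$ and $-\rho\theta$ are convex functions of $(\rho,\rho u,E)$, so \eqref{ent} is part of Lax's entropy condition; see \cite{Harten}. We call a weak solution \emph{adiabatic} if \eqref{ent} holds with equality for every continuous $\chi$.

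As $\eps\to0$, one formally obtains the \emph{Darcy system}
\begin{equation}\label{Darcy}
\left\{
\begin{aligned}
&\pa_t\rho^*+\dive(\rho^*u^*)=0,\\
&\pa_tZ^*+\dive(Z^*u^*)=0,\\
&\rho^*u^*=-\na p^*,\qquad p^*=(Z^*)^\gamma.
\end{aligned}\right.
\end{equation}
It reduces to the porous medium equation when $\theta^*=Z^*/\rho^*$ is constant. Its weak solutions are defined as above, except that we only require $u^*\in L^2_{loc}$. For Cauchy problems on $\T^d=\R^d/\mathbb Z^d$, all equations and inequalities are tested on $[0,T)\times\T^d$ and include the initial terms.

\subsection{Literature on the damped Euler equations}
For barotropic flows, the limit was justified in one dimension by Marcati and Milani \cite{MM} and by Junca and Rascle \cite{JR}. Small smooth solutions in several dimensions were treated by Coulombel, Goudon and Lin \cite{CG,LC}. Global convergence rates are due to Crin-Barat and Danchin \cite{CBD} in Besov spaces and to Crin-Barat, Peng and Shou \cite{CBPS} in Sobolev spaces. The latter work, which is our starting point, gives the rate $\mathcal O(\eps)$ for ill-prepared data and an $\mathcal O(\eps^2)$ approximation for well-prepared data. Lattanzio and Tzavaras \cite{LT} compared entropy solutions with a smooth limit by relative entropy. Large smooth solutions were constructed by Peng \cite{Peng} for the isothermal system, and in \cite{CJ,PSX} for the Euler--Poisson system.

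Less is known for \eqref{Euler}, whose entropy mode is not damped. Smooth one-dimensional solutions and their large-time behavior were studied in \cite{HS,MP,Pan}. Wu \cite{Wu} proved convergence to \eqref{Darcy} for small data in $H^4(\R^3)$. Crin-Barat, Shou and Tan \cite{CBST} obtained rates for the related Kapila model near equilibrium. Feireisl, Gwiazda, Kwon and \'Swierczewska-Gwiazda \cite{FGKS} proved the convergence of measure-valued solutions of the full system in a regime where the limit solves the porous medium equation. We know of no earlier description of the limits of general entropy solutions of \eqref{Euler}, and of no example in which \eqref{Darcy} fails for fixed data.

\subsection{Literature on mixing and convex integration}
In \eqref{Darcy}, a light gas is more mobile than a heavy one, which is the setting of the Saffman--Taylor instability \cite{ST}. For incompressible porous media, Otto \cite{Otto} described the resulting mixture by a relaxed model. Weak solutions and their relaxation were studied in \cite{CFG,Sz}, and in \cite{Me,LVM} for different viscosities. Our inequality \eqref{ball} is a compressible counterpart of the constraint found there, and of the classical Wiener bounds of homogenization \cite{Tartar}.

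Convex integration for the Euler equations goes back to De Lellis and Sz\'ekelyhidi \cite{DLS}, and the generation of Young measures by weak solutions to Sz\'ekelyhidi and Wiedemann \cite{SW}. Rayleigh--Taylor mixing of two incompressible fluids was constructed by Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS}. From Gebhard and Kolumb\'an \cite{GK} and Markfelder \cite{Ma} we borrow the idea of keeping the pressure fixed and treating the energy flux as an unknown.

\subsection{Aims of the paper}
We address the following question: \emph{is the Darcy system the relaxation limit of gas dynamics for large solutions with shocks, and if not, what replaces it?} We show that it is in one dimension, and that in higher dimensions it must be replaced by a multiphase system. For the Cauchy problem, we show that the threshold between the two behaviors, in the H\"older scale, is the Lipschitz continuity of the entropy.

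\section{Main results}

We consider solutions that are uniformly bounded in the unscaled variables:
\begin{equation}\label{bounds}
\Lambda^{-1}\leq\rho^\eps,\,p^\eps\leq\Lambda,\qquad \eps|u^\eps|\leq\Lambda.
\end{equation}
The constant $\Lambda$ is arbitrary. These bounds are an assumption in Theorems \ref{T1} and \ref{T3}, and they are proved for the solutions constructed in Theorems \ref{T2} and \ref{T4}.

\subsection{The set of limits}
Let $O\subset\R^{1+d}$ be open. Consider a measurable family of positive measures $\mu_{t,x}(d\theta)$ on a compact interval of $(0,\infty)$, with masses bounded above and away from zero, and a velocity $w(t,x,\theta)$. Write $\langle g\rangle=\int g\,d\mu_{t,x}$, assume $\langle|w|^2\rangle\in L^1_{loc}(O)$, and set
\[
\rho=\langle1\rangle,\qquad Z=\langle\theta\rangle,\qquad p=Z^\gamma,\qquad U=\langle\theta w\rangle/Z.
\]
We call $(\mu,w)$ a \emph{multiphase Darcy flow} if, for $\chi=\log\theta$ and $\chi=\theta$,
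\begin{equation}\label{multi}
\left\{
\begin{aligned}
&\pa_t\rho+\dive\langle w\rangle=0,\qquad \langle w\rangle=-\na p,\\
&\pa_t\langle\chi\rangle+\dive\langle\chi w\rangle\geq0,\\
&\pa_tH(Z)+\dive\big(h(Z)ZU\big)+\langle|w|^2\rangle\leq0.
\end{aligned}\right.
\end{equation}
Thus the phases share one pressure and the total momentum equals $-\na p$, but each entropy level has its own velocity. Our first result is local, so it applies to any initial and boundary conditions.

\begin{theorem}\label{T1}
Let $d\geq1$, and let $(\rho^\eps,u^\eps,p^\eps)$ be entropy solutions of \eqref{Euler} in $O$ satisfying \eqref{bounds}. Every sequence $\eps\to0$ has a subsequence with the following properties.
\begin{enumerate}
\item[(i)] There is a multiphase Darcy flow such that, in $L^2_{loc}(O)$ and for all continuous $\chi$,
\begin{equation}\label{conv}
p^\eps\to p,\qquad \rho^\eps\chi(\theta^\eps)\rightharpoonup\langle\chi\rangle,\qquad \rho^\eps\chi(\theta^\eps)u^\eps\rightharpoonup\langle\chi w\rangle.
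\end{equation}
\item[(ii)] We have $u^\eps\rightharpoonup U$. If $\tau$ is the weak limit of $1/\rho^\eps$, there is a measurable symmetric matrix $K(t,x)$ such that
\begin{equation}\label{Wiener}
U=-K\na p,\qquad \rho^{-1}\,\mathrm{Id}\leq K\leq\tau\,\mathrm{Id}.
\end{equation}
\item[(iii)] If $d=1$, or if $\rho^\eps$ converges strongly, then $u^\eps\to U$ strongly in $L^2_{loc}(O)$ and $(\rho,U,p)$ is a weak solution of \eqref{Darcy}.
\end{enumerate}
\end{theorem}

In several dimensions we have the following converse.

\begin{theorem}\label{T2}
Let $d\geq2$ and $O=(0,T)\times B$, where $B$ is a ball. Consider a multiphase Darcy flow with $\mu=\sum_{i=1}^n\rho_i\delta_{\theta_i}$ and $w(\cdot,\theta_i)=u_i$. Assume that $n\geq2$, that the $\theta_i$ are distinct constants, that $\rho_i>0$ and $u_i$ are smooth on $\overline O$, and that the last inequality in \eqref{multi} is strict on $\overline O$. Then, for all small $\eps$, there are entropy solutions of \eqref{Euler} in $O$ satisfying \eqref{bounds} and \eqref{conv}, with $p^\eps=p$ and $u^\eps$ uniformly bounded. They are adiabatic if $\pa_t\rho_i+\dive(\rho_iu_i)=0$ for all $i$.
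\end{theorem}

In particular, the bounds \eqref{Wiener} are optimal; see Remark \ref{Ropt}.

\subsection{The Cauchy problem}
Mixing cannot occur as long as the Darcy solution is Lipschitz.

\begin{theorem}\label{T3}
Let $d\geq1$, and let $(\rho^*,u^*,p^*)$ be a weak solution of \eqref{Darcy} on $(0,T)\times\T^d$ with
\begin{equation}\label{regu}
u^*\in L^\infty\cap L^2(0,T;W^{1,\infty}),\qquad \pa_tu^*\in L^2,
\end{equation}
and $\theta^*\in L^\infty(0,T;W^{1,\infty})$. Let $(\rho^\eps,u^\eps,p^\eps)$ be an entropy solution of \eqref{Euler} which, together with its initial data, satisfies \eqref{bounds}. Let $\|v_0\|_{W^{1,\infty}}\leq\Lambda$, and define the initial layer $u_I=\eps^{-1}e^{-t/\eps^2}v_0$. Then
\begin{align*}
&\|(\rho^\eps-\rho^*,p^\eps-p^*)\|_{L^\infty(0,T;L^2)}+\|u^\eps-u^*-u_I\|_{L^2(0,T;L^2)}\\
&\qquad\leq C\Big(\big\|\big(\rho_0^\eps-\rho_0^*,\;p_0^\eps-p_0^*,\;\eps(u_0^\eps-u_0^*)-v_0\big)\big\|_{L^2}+\eps\|v_0\|_{W^{1,\infty}}+\eps^2\Big),
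\end{align*}
where $C$ depends only on $\gamma$, $\Lambda$, $T$ and the Darcy solution.
\end{theorem}

Our main result shows that the assumption on $\theta^*$ cannot be weakened to any H\"older condition, even for small, well-prepared data independent of $\eps$.

\begin{theorem}\label{T4}
Let $d\geq2$, $\alpha\in(0,1)$ and $\delta>0$. Let $\rho^\flat,p^\flat$ be smooth positive functions of $x_1\in\T$, for instance constants. There exist $T,\eps_0,\Lambda>0$ and data $(\rho_0,u_0,p_0)\in C^\alpha\times C^1\times C^1$, depending only on $x_1$, with
\[
\|\rho_0-\rho^\flat\|_{C^\alpha}+\|p_0-p^\flat\|_{C^1}\leq\delta,\qquad \rho_0u_0=-\na p_0,
\]
for which the following holds on $(0,T)\times\T^d$.
\begin{enumerate}
\item[(i)] The Darcy system has a solution with these data satisfying \eqref{regu} and $\theta^*\in L^\infty(0,T;C^\alpha)$. It is the uniform limit of adiabatic solutions of \eqref{Euler} with the same data, along a sequence $\eps\to0$.
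\item[(ii)] For every $\eps\leq\eps_0$, there are infinitely many adiabatic solutions of \eqref{Euler} with these data which satisfy \eqref{bounds} and $|u^\eps|\leq\Lambda$, and whose common pressure $p^\eps$ satisfies
\begin{equation}\label{fail}
\liminf_{\eps\to0}\|p^\eps-p^*\|_{L^1((0,t_*)\times\T^d)}>0
\end{equation}
for every $t_*\in(0,T]$ and every weak solution of \eqref{Darcy} with data $(\rho_0,p_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The solutions in (ii) stay away from vacuum, have Mach number $\mathcal O(\eps)$, satisfy the local energy balance and produce no entropy. No condition of the form \eqref{ent} can therefore exclude them. Two questions are not addressed here: whether they are limits of viscous flows, and whether \eqref{Darcy} can lose the Lipschitz regularity of $\theta^*$ from smooth data.
\end{remark}

\subsection{Strategy of proof}
In Theorem \ref{T1}, the energy and momentum equations make the pressure compact. Comparing the energy balance with the inequality for $Z$ then gives $\langle|w|^2\rangle\leq-U\cdot\na p$, from which \eqref{Wiener} follows. Theorem \ref{T3} is a relative entropy estimate in the spirit of \cite{LT,FGKS}, with an initial layer as in \cite{CBPS}.

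Theorems \ref{T2} and \ref{T4} rest on the fact that, for $d\geq2$, any two states with the same pressure are joined by a contact discontinuity. We turn this into a convex integration scheme that preserves a continuum of entropy balances (Proposition \ref{Pci}).

The main difficulty in Theorem \ref{T4} is to construct an exact averaged solution, uniformly in $\eps$. We let a light gas push a heavy one across the profile $\theta_0\sim\mathrm{const}+\operatorname{sgn}(y)|y|^\alpha$. Mixing a layer of width $\ell(t)$ releases energy at the rate $\ell^\alpha\ell'$ per unit mass, and costs $(\ell')^2$ in friction. The inequality $\ell'\lesssim\ell^\alpha$ allows $\ell$ to leave zero exactly when $\alpha<1$. The balance must also hold at the edge of the layer, where $\theta_0$ is smooth. For this we use a mixing kernel whose front consists of rare particles coming from the core (Lemma \ref{Lkernel}). The response of the pressure is governed by a damped $p$-system with H\"older coefficients, which we estimate through time derivatives only (Lemma \ref{Lmean}). The remaining energy is stored in transverse velocity fluctuations.

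\section{Preliminaries and toolbox}

The letters $c,C$ denote positive constants independent of $\eps$. We use the div--curl lemma in the following form, where $W^{-1,1}$ is the dual of $W_0^{1,\infty}$.

\begin{lemma}[\cite{CDM}]\label{Ldc}
Let $X_k\rightharpoonup X$ and $Y_k\rightharpoonup Y$ in $L^2$ of a ball. If $\dive X_k$ and $\operatorname{curl}Y_k$ are precompact in $W^{-1,1}$ and $X_k\cdot Y_k$ is equi-integrable, then $X_k\cdot Y_k\to X\cdot Y$ in distributions.
\end{lemma}

Bounded sets of measures and precompact subsets of $H^{-1}$ are precompact in $W^{-1,1}$.

Next, we introduce the velocity moments
\[
P(u):=(1,\,u,\,u\otimes u,\,|u|^2u)\in\mathbb M:=\R\times\R^d\times\mathrm{Sym}_d\times\R^d.
\]
Let $\cC_R$ be the set of finite sums $\sum c_nP(u_n)$ with $c_n\geq0$ and $|u_n|\leq R$. It is a closed convex cone, and $|M|\leq C_Rf$ for $M=(f,j,\Pi,Q)\in\cC_R$. A probability measure with mean $w$, covariance $S$ and third central moment $q=\int|u-w|^2(u-w)$ has the moments
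\[
P(w,S,q):=\big(1,\;w,\;w\otimes w+S,\;(|w|^2+\tr S)w+2Sw+q\big).
\]

\begin{lemma}\label{Lcone}
If $f>0$, $|w|<A$, $S>0$, $\tr S<A^2$ and $|q|<A\lambda_{\min}(S)$, then $fP(w,S,q)\in\inte\cC_{5A}$.
\end{lemma}

\begin{proof}
The variables $(f,w,S,q)$ are coordinates on $\{f>0\}$ and the conditions are open, so it suffices to prove membership in $\cC_{5A}$. Let $L=2A$, and choose $b$ with $|b|=L$ and $Lq=|q|b$. The measure $\frac{|q|}{6L^3}(\delta_{2b}+2\delta_{-b})$ has mass at most $1/16$, first moment zero, third moment $q$, and second moment $S'\leq S/2$. Write $S-S'=\sum s_ie_i\otimes e_i$ in an orthonormal basis. Add the measure $\sum\frac{s_i}{2L^2}(\delta_{Le_i}+\delta_{-Le_i})$, whose mass is at most $1/4$. Put the remaining mass at the origin and translate by $w$.
\end{proof}

Finally, we recall the mass coordinate $y$. If $(t,y)\mapsto(t,X(t,y))$ is a $C^1$ diffeomorphism with $X_y=v>0$ and $X_t=u$, then for bounded functions $A,B,F$ and $x=X(t,y)$,
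\begin{equation}\label{lag}
A_t+B_y=F\quad\Longleftrightarrow\quad \pa_t(A/v)+\pa_x(Au/v+B)=F/v
\end{equation}
in distributions. This follows by changing variables in the weak formulation.

\section{The set of limits (I): Proof of Theorem \ref{T1}}

All convergences in this section are local and along subsequences.

\subsection{Compactness of the pressure}
Testing the energy equation with $\varphi^2$, $\varphi\in C_c^\infty(O)$, and using \eqref{bounds}, we get
\[
\iint\varphi^2\rho^\eps|u^\eps|^2\leq C+C\iint|\varphi||u^\eps|.
\]
Hence $u^\eps$ is bounded in $L^2_{loc}$. As $\eps^2|u^\eps|^2\leq\Lambda\eps|u^\eps|$, the functions $\eps^2\rho^\eps u^\eps$ and $\eps^2\rho^\eps u^\eps\otimes u^\eps$ tend to zero in $L^2_{loc}$. By the momentum equation, $\na p^\eps$ is precompact in $H^{-1}_{loc}(O)$.

We apply Lemma \ref{Ldc} in space-time to $(E^\eps,(E^\eps+p^\eps)u^\eps)$, whose divergence is bounded in $L^1_{loc}$, and to $(p^\eps,0)$. Their product is bounded, and $E^\eps-p^\eps/(\gamma-1)\to0$ in $L^2_{loc}$. Thus $(p^\eps)^2\rightharpoonup p^2$, where $p$ is the weak limit of $p^\eps$. Consequently $p^\eps\to p$ and $Z^\eps\to Z=p^{1/\gamma}$ boundedly and almost everywhere.

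\subsection{The limit equations}
Let $\nu_{t,x}$ be the Young measure of $(\theta^\eps,u^\eps)$. Define $\mu$ as $Z/\theta$ times its first marginal, and $w(t,x,\theta)$ as the conditional mean of $u$. Since $\rho^\eps=Z^\eps/\theta^\eps$, we obtain \eqref{conv}, $u^\eps\rightharpoonup U$ and $\tau=\langle\theta^2\rangle/Z^2$. The first two lines of \eqref{multi} follow. We set
\[
m:=\langle w\rangle=-\na p\in L^2_{loc},\qquad \sigma:=\pa_tZ+\dive(ZU)\geq0.
\]
Let the measure $D$ be the limit of $\rho^\eps|u^\eps|^2$. Lower semicontinuity and Jensen's inequality give $D\geq\langle|w|^2\rangle$. Since $\eps^2|u^\eps|^3\leq\Lambda\eps|u^\eps|^2\to0$ in $L^1_{loc}$,
\begin{equation}\label{limE}
\pa_tH(Z)+\dive\big(h(Z)ZU\big)=-D.
\end{equation}
This proves (i).

\begin{lemma}\label{Lkey}
As measures, $\langle|w|^2\rangle+c\sigma\leq D+c\sigma\leq m\cdot U$.
\end{lemma}

\begin{proof}
Denote space-time mollification by a subscript $\eta$. Then
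\[
\pa_tH(Z_\eta)+\dive\big(h(Z_\eta)(ZU)_\eta\big)-\na h(Z_\eta)\cdot(ZU)_\eta=h(Z_\eta)\sigma_\eta\geq c\sigma_\eta.
\]
Since $\na Z,U\in L^2_{loc}$, the last term on the left tends to $-U\cdot\na p=m\cdot U$ in $L^1_{loc}$. We conclude by \eqref{limE}.
\end{proof}

\subsection{The effective mobility}
Let $\bar u=m/\rho$ and $e=U-\bar u$. By Lemma \ref{Lkey},
\[
\langle|w-\bar u|^2\rangle=\langle|w|^2\rangle-m\cdot\bar u\leq m\cdot e.
\]
Moreover, $Ze=\langle(\theta-Z/\rho)(w-\bar u)\rangle$ and $\langle(\theta-Z/\rho)^2\rangle=Z^2(\tau-1/\rho)$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{ball}
|e|^2\leq(\tau-1/\rho)\,m\cdot e.
\end{equation}
Then (ii) holds with $K=\rho^{-1}\mathrm{Id}+e\otimes e/(m\cdot e)$, the last term being omitted where $e=0$.

If $\rho^\eps$ converges strongly, then $\tau=1/\rho$ and $e=0$. If $d=1$, we apply Lemma \ref{Ldc} to $(Z^\eps,Z^\eps u^\eps)$ and to the curl-free field $(-\rho^\eps u^\eps,\rho^\eps)$. The divergence of the first field is nonnegative by \eqref{ent}, hence locally bounded in measures. The product vanishes identically, so $Z(\rho U-m)=0$, and again $e=0$.

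In both cases $m\cdot U=\rho|\bar u|^2\leq\langle|w|^2\rangle$. Lemma \ref{Lkey} forces $\sigma=0$ and $D=\rho|U|^2$. Hence \eqref{Darcy} holds, and $\rho^\eps|u^\eps-U|^2\rightharpoonup D-2m\cdot U+\rho|U|^2=0$. This proves (iii). \qed

\section{The set of limits (II): Proof of Theorem \ref{T2}}

\subsection{The moment equations}
Fix $d\geq2$, $\eps>0$, a compact interval $I\subset(0,\infty)$ and a pressure $p=Z^\gamma$. We write $z=(t,x)$. A \emph{moment field} is a linear map
\[
C(I)\ni\chi\longmapsto N(\chi)=(f_\chi,j_\chi,\Pi_\chi,Q_\chi),
\]
whose values are bounded $\mathbb M$-valued functions of $z$. We set
\begin{align*}
L_\chi N&=\pa_tf_\chi+\dive j_\chi,\qquad L'N=(\eps^2\pa_t+1)j_1+\eps^2\dive\Pi_1,\\
L''N&=\Big(\frac{\eps^2}2\pa_t+1\Big)\tr\Pi_1+\dive\Big(\frac{\eps^2}2Q_1+h(Z)j_\theta\Big).
\end{align*}
The field is \emph{pure} if $N(\chi)=\rho\chi(\theta)P(u)$ for some functions with $\rho\theta=Z$. For a pure field, \eqref{Euler} is equivalent to
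\begin{equation}\label{mom}
L_1N=0,\qquad L'N=-\na p,\qquad L''N=-\pa_tH(Z),
\end{equation}
and $L_\chi N$ is the left-hand side of \eqref{ent}. A field on an open set $\Omega$ is \emph{neutral} if $f_\theta=0$ and its extension by zero is annihilated, on the whole space-time, by $L'$, $L''$ and all $L_\chi$.

Let $\cA$ be a compact metric space of labels with a finite measure $da$ of full support, and write $[g]=\int_\cA g\,da$. Given a continuous map $\theta:\cA\to I$, we identify a function $M(z,a)$ with the moment field $N(\chi)=[\chi(\theta)M]$.

\begin{prop}\label{Pci}
Let $\Omega$ be a bounded open subset of $\R^{1+d}$ or $\R\times\T^d$, and let $Z\in C^1(\Omega)$ be bounded above and away from zero. Let $M^0:\Omega\times\cA\to\inte\cC_R\cup\{0\}$ be continuous, with $[\theta f^0]=Z$. Then there are pure fields $N_k$ on $\Omega$, with $|u_k|\leq R$, such that $N_k-M^0$ is neutral and $N_k(\chi)\overset{*}{\rightharpoonup}[\chi(\theta)M^0]$ in $L^\infty(\Omega)$ for all $\chi\in C(I)$.
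\end{prop}

\subsection{Exchange of two phases}
An \emph{atom} is a function $\phi(a)P(u)$, where $|u|\leq R$ and $\phi\geq0$ is continuous with $[\theta\phi]=1$.

\begin{lemma}\label{Lex}
Let $\phi_nP(u_n)$, $n=1,2$, be atoms, let $c_1,c_2>0$, and let $G$ be an open subset of a closed ball in $\Omega$. For every $\eta>0$ there are neutral functions
\[
\zeta_\lambda(z)\big(\phi_1P(u_1)-\phi_2P(u_2)\big)+r_\lambda(z,a),\qquad\lambda\gg1,
\]
with the following properties. The function $\zeta_\lambda\in C_c^\infty(G;[-c_1,c_2])$ tends weakly to zero as $\lambda\to\infty$, and equals $-c_1$ or $c_2$ on an open set of measure at least $|G|-\eta$. The function $r_\lambda$ is continuous, compactly supported in $G\times(\operatorname{supp}\phi_1\cup\operatorname{supp}\phi_2)$, and tends uniformly to zero.
\end{lemma}

\begin{proof}
Since $d\geq2$, there is a unit vector $\xi$ orthogonal to $b=u_1-u_2$. Take a cutoff $\psi\in C_c^\infty(G;[0,1])$ equal to $1$ on most of $G$. Take a smooth periodic $g$ whose fourth derivative has values in $[-c_1,c_2]$ and equals an endpoint on most of the period. With $s=\lambda\xi\cdot(x-tu_1)=\lambda\xi\cdot(x-tu_2)$, set
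\[
\zeta_\lambda=\psi g^{(4)}(s),\qquad \Phi=\lambda^{-4}\psi g(s),\qquad \Phi_n=(\pa_t+u_n\cdot\na)\Phi.
\]
The operators $\pa_t+u_n\cdot\na$ annihilate $s$. Hence all derivatives of $\Phi$ and $\Phi_n$ of order at most three are $\mathcal O(1/\lambda)$, and so is $\Delta^2\Phi-\zeta_\lambda$. Define
\begin{align*}
V_n&=u_n\Delta(\Phi_n+\eps^{-2}\Phi)-(\pa_t+\eps^{-2})\na\Phi_n,\\
S_n&=\na V_n+(\na V_n)^\top-(\dive V_n)\mathrm{Id},\\
W_n&=|u_n|^2\na\Delta(\Phi_n+2\eps^{-2}\Phi)+(d-2)(\pa_t+2\eps^{-2})V_n,\\
M_n&=\Delta^2\Phi\,P(u_n)-(0,\na\Delta\Phi_n,S_n,W_n).
\end{align*}
Then $M_n=\zeta_\lambda P(u_n)+\mathcal O(1/\lambda)$. Since $\dive S_n=\Delta V_n$ and $\tr S_n=(2-d)\dive V_n$, the components $(f,j,\Pi,Q)$ of each $M_n$ satisfy
\[
\pa_tf+\dive j=0,\qquad(\pa_t+\eps^{-2})j+\dive\Pi=0,\qquad(\pa_t+2\eps^{-2})\tr\Pi+\dive Q=0.
\]
Thus $\phi_1M_1-\phi_2M_2$ has $f_\theta=0$ and is annihilated by $L_\chi$ and $L'$, while $L''$ leaves only $\dive(hj_\theta)$, with $h=h(Z)$. Here
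\[
j_\theta=b\Delta^2\Phi-\na(b\cdot\na)\Delta\Phi=\dive A,\qquad A_{kl}=(b_k\pa_l-b_l\pa_k)\Delta\Phi=\mathcal O(1/\lambda).
\]
As $A$ is antisymmetric, $\dive(h\dive A+A\na h)=\dive\dive(hA)=0$. It remains to add $2\eps^{-2}\phi_1[\phi_1]^{-1}A\na h$ to the last component.
\end{proof}

\subsection{Proof of Proposition \ref{Pci}}
Let $X_0$ be the set of continuous $M:\Omega\times\cA\to\inte\cC_R\cup\{0\}$ such that $M-M^0$ is neutral. Their moment fields satisfy $|N(\chi)|\leq C\|\chi\|_\infty$. Let $X$ be the closure of these fields for the weak-$*$ convergence of each $N(\chi)$. It is compact and metrizable. For $N\in X$, the difference $N-M^0$ is neutral, and $N(\chi)\in\cC_R$ almost everywhere when $\chi\geq0$. Define
\[
\cV(N)=\Big(f_{\theta^3}-\frac{(f_{\theta^2})^2}{Z}\Big)+\Big(\tr\Pi_\theta-\frac{|j_\theta|^2}{Z}\Big).
\]
Since $f_\theta=Z$, both terms are nonnegative. The functional $\int_\Omega\cV$ is linear minus convex, hence upper semicontinuous on $X$.

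If $\cV(N)=0$ almost everywhere, then $N$ is pure. Indeed, for almost every $z$ the map $\chi\mapsto f_\chi(z)$ is a positive measure, which must be of the form $\rho\delta_\theta$. The bound $|N(\chi)|\leq Cf_{|\chi|}$ gives $N(\chi)=\chi(\theta)N(1)$. The vanishing of the second term gives $N(1)=\rho P(u)$.

By Baire's theorem, it is therefore enough to approximate each $M\in X_0$ by elements of $X_0$ with $\int_\Omega\cV\leq C\eta$, for any small $\eta>0$.

\medskip\noindent\emph{Step 1: local decomposition into atoms.}
Fix $z_0\in\Omega$ and let $\cA_\eta=\{a:f(z_0,a)\geq\eta\}$. For $a_i\in\cA_\eta$, we have $\eta M(z_0,a_i)\in\inte\cC_R$. Hence, for $z$ near $z_0$ and $a$ in a neighborhood $U_i$ of $a_i$, the vector
\[
M(z,a)-(1-\eta)M(z_0,a_i)
\]
lies in $\inte\cC_R$ and has first component at most $2\eta f(z,a)$. We may assume that $\theta$ varies by at most $\eta$ on $U_i$. Choose finitely many nonzero $\psi_i\in C_c(U_i)$ with $\psi_i\geq0$, $\sum\psi_i\leq1$, and $\sum\psi_i=1$ on $\cA_\eta$. Let $\cK=\bigcup\operatorname{supp}\psi_i$. By the definition of $\cC_R$,
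\[
M(z,a)=(1-\eta)\sum_i\psi_i(a)M(z_0,a_i)+M^r(z,a)=\sum_{n=1}^{n_0}c_n\phi_n(a)P(u_n)+M^r(z,a),
\]
with constants $c_n>0$ and atoms on whose supports $\theta$ varies by at most $\eta$. For $z$ near $z_0$, convexity gives $M^r(z,a)\in\inte\cC_R$ for $a\in\cK$, while $M^r=M$ for $a\notin\cK$. Moreover $f^r\leq2\eta(1+f)$, so $[|M^r|]\leq C\eta$.

By Vitali's theorem, we can cover $\Omega$, up to measure $\eta$, by finitely many disjoint closed balls on each of which such a decomposition holds.

\medskip\noindent\emph{Step 2: separation of the atoms.}
Let $B$ be one of these balls. The compact set $M^r(B\times\cK)$ has positive distance from $\pa\cC_R$. Apply Lemma \ref{Lex} to two of the atoms in the interior of $B$. The new weights $c_1+\zeta_\lambda$ and $c_2-\zeta_\lambda$ are nonnegative. On two open sets which almost fill $B$, they are constant and one of them vanishes. We repeat the operation on these sets. After at most $n_0-1$ rounds, a single atom remains outside a set of measure $\eta|B|$.

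There are finitely many operations. Choose the frequencies successively so large that the sum of the errors $r_\lambda$ is smaller than both $\eta$ and the above distance, and that the total perturbation is as weakly small as we wish. The resulting function belongs to $X_0$. Where a single atom remains, its weight is $Z+\mathcal O(\eta)$, and so $\cV\leq C\eta$. Elsewhere $\cV\leq C$. This proves the proposition. \qed

\subsection{Construction of the approximating solutions}
We now prove Theorem \ref{T2}. Let $m_i=\rho_iu_i$, $m=\sum m_i=-\na p$, and
\[
D=-\pa_tH(Z)-\dive\big(h(Z)ZU\big),\qquad s=\frac{D-\sum\rho_i|u_i|^2}{d\rho}>0.
\]
Set $\Pi_i=\rho_i(u_i\otimes u_i+s\,\mathrm{Id})$ and $\Pi=\sum\Pi_i$, so that $\tr\Pi=D$. By integration in $x_1$, choose a smooth $Q$ with $\dive Q=-\pa_tD$. Let $g^\eps$ solve
\[
(\eps^2\pa_t+1)g^\eps=-\eps^2(\pa_tm+\dive\Pi),\qquad g^\eps|_{t=0}=0.
\]
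Then $|g^\eps|+|\na g^\eps|\leq C\eps^2$. Choose constants $\kappa_i$ with $\sum\kappa_i=1$ and $\sum\theta_i\kappa_i=0$. On $\cA=\{1,\dots,n\}$ with the counting measure, define
\[
M^0(z,i)=\Big(\rho_i-\kappa_i\int_0^t\dive g^\eps\,dt',\;\;m_i+\kappa_ig^\eps,\;\;\Pi_i,\;\;Q/n\Big).
\]
The corrections do not change $f_\theta=Z$, $j_\theta=ZU$, or any $L_\chi M^0$. By the choice of $g^\eps$ and $Q$, \eqref{mom} holds. By Lemma \ref{Lcone}, the vectors $(\rho_i,m_i,\Pi_i,Q/n)$ range in a compact subset of $\inte\cC_R$ for some large $R$. Hence $M^0\in\inte\cC_R$ for small $\eps$. Proposition \ref{Pci} gives weak solutions with $|u^\eps|\leq R$, with the same entropy productions as the given flow, and arbitrarily close to $M^0$ in the weak-$*$ topology. A diagonal choice gives \eqref{conv}. \qed

\begin{remark}\label{Ropt}
Fix values $\rho_i>0$ at a point $x_0$, and vectors $m,e$ satisfying \eqref{ball} strictly. Put
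\[
u_i=\frac m\rho+\frac{\theta_i-Z/\rho}{Z(\tau-1/\rho)}\,e.
\]
Then $U=m/\rho+e$ and $\sum\rho_i|u_i|^2<m\cdot U$. Extend these values to a stationary flow with $\na p=-m$, with $\rho_i$ proportional to $p^{1/\gamma}$, and with constant $\rho_iu_i$. Theorem \ref{T2} applies near $x_0$. Thus every velocity in the interior of the ball allowed by \eqref{Wiener} occurs.
\end{remark}

\section{The Cauchy problem (I): Proof of Theorem \ref{T3}}

We drop the superscript $\eps$, and set $\bar u=u^*+u_I$, $W=u-\bar u$ and $h^*=h(Z^*)$. The assumptions imply that $\rho^*,Z^*,\theta^*,\bar u$ belong to $H^1\cap L^\infty$ in space-time, and that
\begin{equation}\label{star}
\begin{gathered}
(\pa_t+u^*\cdot\na)\theta^*=0,\qquad \na h^*=-u^*/\theta^*,\\
(\pa_t+u^*\cdot\na)h^*=-\gamma(Z^*)^{\gamma-1}\dive u^*,\qquad \frac{d}{dt}\int p^*=(1-\gamma)\int p^*\dive u^*.
\end{gathered}
\end{equation}
Fix $0<\kappa\leq\inf h^*\theta^*$ and define
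\[
\mathcal E=\int_{\T^d}\Big(\frac{\eps^2}2\rho|W|^2+H(Z)-h^*Z+p^*+\kappa\rho\Big(\frac\theta{\theta^*}-1-\log\frac\theta{\theta^*}\Big)\Big)dx.
\]
By \eqref{bounds}, $\mathcal E$ is equivalent to $\|(\eps W,\rho-\rho^*,p-p^*)\|_{L^2}^2$.

Test the energy equation with $1$, the momentum equation with $\bar u$, and the mass equation with $\eps^2|\bar u|^2/2+\kappa\log\theta^*$. Test \eqref{ent} with $\kappa$ for $\chi=\log\theta$, and with $h^*-\kappa/\theta^*\geq0$ for $\chi=\theta$. These $H^1$ functions are admissible because the solution is bounded. In time-integrated form, we obtain
\begin{align*}
\frac{d\mathcal E}{dt}\leq\int\Big(&-\rho u\cdot W-\eps^2\rho W\cdot(\pa_t+u\cdot\na)\bar u-p\dive\bar u\\
&-Z(\pa_t+u\cdot\na)h^*+\pa_tp^*-\kappa\rho\Big(\frac\theta{\theta^*}-1\Big)(\pa_t+u\cdot\na)\log\theta^*\Big).
\end{align*}
We use \eqref{star}, $\eps^2\pa_tu_I=-u_I$ and $\int p^*\dive u_I=\int\rho^*u^*\cdot u_I$. This gives $\frac{d}{dt}\mathcal E+\int\rho|W|^2\leq\int\mathcal R$, where
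\begin{align*}
\mathcal R={}&\rho\Big(\frac\theta{\theta^*}-1\Big)\big(u^*\cdot W-\kappa(W+u_I)\cdot\na\log\theta^*\big)-\eps^2\rho W\cdot\big(\pa_tu^*+(\bar u+W)\cdot\na\bar u\big)\\
&-\big(p-p^*-\gamma(Z^*)^{\gamma-1}(Z-Z^*)\big)\dive u^*-(p-p^*)\dive u_I+\frac{Z-Z^*}{\theta^*}\,u^*\cdot u_I.
\end{align*}
With $b(t)=\|u_I(t)\|_{W^{1,\infty}}$, Young's inequality yields
\[
\int\mathcal R\leq\frac12\int\rho|W|^2+C\big(1+\|\na u^*\|_{L^\infty}+b\big)\mathcal E+Cb\sqrt{\mathcal E}+C\eps^4\|\pa_tu^*+\bar u\cdot\na\bar u\|_{L^2}^2.
\]
By \eqref{regu} and the definition of $u_I$,
\[
\int_0^Tb\,dt\leq\eps\|v_0\|_{W^{1,\infty}},\qquad
\eps^2\|\pa_tu^*+\bar u\cdot\na\bar u\|_{L^2(0,T;L^2)}\leq C\big(\eps^2+\eps\|v_0\|_{W^{1,\infty}}\big).
\]
Gr\"onwall's lemma completes the proof. \qed

\section{The Cauchy problem (II): Proof of Theorem \ref{T4}}

\subsection{The initial data}
Let $\vartheta(a)=\operatorname{sgn}(a)|a|^\alpha$. We express $p^\flat$ and $\theta^\flat$ in the mass coordinate $y=\int_0^{x_1}\rho^\flat$, which ranges over a circle $\cA$. After a small smooth perturbation and a translation, we may assume $p^\flat_y(0)>0$.

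Using a cutoff at a small scale $y_0$, replace $\theta^\flat$ by a constant and $p^\flat$ by its tangent on $[-y_0,y_0]$. The changes are $\mathcal O(y_0^{1-\alpha})$ in $C^\alpha$ and $C^{1,\alpha}$, respectively. Then add to the potential temperature a small positive multiple of $\vartheta$, cut off outside this interval, and multiply it by a constant close to $1$. We obtain positive functions $p_0\in C^\infty(\cA)$ and $\theta_0\in C^\alpha(\cA)\cap C^\infty(\cA\setminus\{0\})$ with $\int_\cA\theta_0p_0^{-1/\gamma}dy=1$ and
\begin{equation}\label{data}
\theta_0(y)=\theta_c+\delta_0\vartheta(y),\qquad p_0'(y)=g_0\qquad\text{for }|y|\leq y_0,
\end{equation}
where $\theta_c,\delta_0,g_0$ are positive constants. Set $\rho_0=p_0^{1/\gamma}/\theta_0$, $u_0=-p_0'(y)e_1$ and $x_1=\int_0^y\rho_0^{-1}$. This change of variables is $C^{1,\alpha}$-close to the original smooth one. Hence the data have the properties stated in the theorem. From now on, constants may depend on them.

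\subsection{The mixing kernel}
We label the gas by its initial mass coordinate $a$. The next lemma rearranges the labels inside a layer $|y|<\ell(t)$.

\begin{lemma}\label{Lkernel}
There exist $\hat\Theta,\hat J\in C^5(\R)$, with $\hat\Theta=\vartheta$ and $\hat J=0$ outside $(-1,1)$ and $\hat J>0$ inside, a continuous function $\hat G\geq0$ on $(-1,1)\times\R$ vanishing for $|a|\geq1$, and a bounded function $\hat\varsigma$, continuous on $\{\hat G>0\}$, such that on $(-1,1)$
\begin{equation}\label{ker}
\begin{gathered}
\int\hat G\,da=1,\qquad\int\hat\varsigma\hat G\,da=0,\qquad\int\vartheta\hat G\,da=\hat\Theta,\\
\int\vartheta\hat\varsigma\hat G\,da=-\hat J,\qquad\int\hat\varsigma^2\hat G\,da\leq C\hat J.
\end{gathered}
\end{equation}
Moreover, given a smooth $\ell(t)>0$, set
\[
G(t,y,da)=\ell^{-1}\hat G(y/\ell,a/\ell)\,da,\qquad\varsigma=\ell'\hat\varsigma(y/\ell,a/\ell)\qquad\text{for }|y|<\ell,
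\]
and $G=\delta_y$, $\varsigma=0$ otherwise. Then, for every continuous $\phi(a)$,
\begin{equation}\label{label}
\pa_t\int\phi\,dG+\pa_y\int\phi\varsigma\,dG=0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.}
Choose an even $F\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$ and positive exactly on $(-1,1)$, such that $F(a)\leq1-|a|$ there and $F(a)=1-a$ on $[\frac18,\frac14]$. Let $F_1=F-aF'\geq F$. Fix $a_0<1$ with $|F'|\leq\frac12$ for $|a|\geq a_0$. Let $\omega(s)=c(1-s^2)_+^6$ have integral $1$, and for small $\kappa>0$ put
\[
\omega_\kappa(s)=(1-\kappa)\kappa^{-1}\omega(s/\kappa)+\kappa\,\omega(s).
\]
We call the two terms the slow and the fast population. Consider particles $(a,s)$ with mass $\omega_\kappa(s)\,ds\,da$, position $\xi=a+sF(a)$ and velocity $w=sF_1(a)$. Those with $|a|\geq1$ have $\xi=a$ and $w=0$. The others lie in $(-1,1)$, with joint density
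\[
g(\xi,a)=\frac1{F(a)}\,\omega_\kappa\Big(\frac{\xi-a}{F(a)}\Big).
\]
For $a_0\leq|a|<1$, we have $|\xi-a|\leq(1-|a|)/2$ on the support of $g$. Thus $g$, extended by zero for $|a|\geq1$, is continuous on $(-1,1)\times\R$.

Let $n(\xi)$ be the total density, and let $\E$ be the average over the particles at $\xi$. The functions $n$, $n\E\vartheta(a)$, $n\E w$ and $n\E(\vartheta(a)w)$ belong to $C^5(\R)$. To see this, split the labels by a smooth partition of unity. On a compact subset of $(-1,1)$, the kernel is $C^5$ in $\xi$. On $\{|a|>a_0\}$, where $\vartheta$ is smooth, use the change of variables $a\mapsto a+sF(a)$ for fixed $s$.

The same splitting shows that the fast density is at most $C\kappa$. For the slow population, this change of variables is global when $\kappa\|F'\|_\infty\leq\frac12$. Consequently, with constants independent of small $\kappa$,
\begin{equation}\label{ns}
\tfrac12\leq n\leq3,\qquad\E|s|\leq C\kappa.
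\end{equation}

\medskip\noindent\emph{Step 2: the covariance.}
Let $|\xi|<1$ and $\mathfrak d=\vartheta(\xi)-\vartheta(a)$. Both $\mathfrak d$ and $w$ have the sign of $s$. We claim that
\begin{equation}\label{Alow}
A(\xi):=\E(\mathfrak dw)\geq c\kappa(1-|\xi|)^6.
\end{equation}
The fast population contributes to $nA$ the product of $\kappa$ and a fixed positive continuous function on $(-1,1)$. For $\xi$ near $1$, the labels $a\in[\frac18,\frac14]$ have $1-s=(1-\xi)/(1-a)$ and $\mathfrak dw\geq c$. This proves \eqref{Alow} near $1$, and the other endpoint is symmetric.

Next, every particle satisfies
\begin{equation}\label{wpoint}
|w|\leq C\big(\mathfrak dw+|s|(1-|\xi|)^6\big).
\end{equation}
Indeed, if $a_0\leq|a|<1$, then $F_1(a)\leq C(1-|a|)^6$ and $1-|a|\leq2(1-|\xi|)$. If $|a|<a_0$ and $|\xi|\geq(1+a_0)/2$, then $|\mathfrak d|\geq c$. In the remaining case $1-|\xi|\geq c$ and $|w|\leq C|s|$.

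From \eqref{ns}--\eqref{wpoint} we get $\E|w|\leq CA$. Also $\E|\mathfrak d|\leq C\E|s|^\alpha\leq C\kappa^\alpha$. We now fix $\kappa$ so small that
\begin{equation}\label{cov}
-\operatorname{Cov}(\vartheta(a),w)=A-\E\mathfrak d\,\E w\geq A/2>0.
\end{equation}
As $w$ is bounded, we also have $\E w^2\leq CA$.

\medskip\noindent\emph{Step 3: the mass coordinate.}
Let $\eta(\xi)=-1+\int_{-1}^\xi n$. This is a $C^6$ diffeomorphism, equal to the identity outside $(-1,1)$. As functions of $\eta$, define
\[
\hat G=g/n,\qquad\hat\varsigma=n(w-\E w),\qquad\hat\Theta=\E\vartheta(a),\qquad\hat J=-n\operatorname{Cov}(\vartheta(a),w).
\]
Then \eqref{ker} follows from Step 2. Finally, let the particle $(a,s)$ follow the path $x(t)=a+s\ell F(a/\ell)$, with velocity $\ell'sF_1(a/\ell)$. The function $Y(t,x)=\ell\eta(x/\ell)$ satisfies $Y_x=n$ and, by conservation of mass, $Y_t=-\ell'n\E w$. In the coordinate $y=Y$, the particles therefore have total density $1$, label distribution $G$ and velocity $\varsigma$. Their continuity equation is \eqref{label}.
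\end{proof}

We choose $\ell(t)=e^{-1/t}$ and $\beta\in(1+\alpha,2)$. Since $\ell'=\ell/t^2$, as $t\to0$ we have
\begin{equation}\label{scales}
(\ell')^2\ll\ell^\beta\ll\ell^{1+\alpha}\leq\ell^\alpha\ell'.
\end{equation}
We take $T\leq\frac12$ with $\ell(T)<y_0$, and reduce it below independently of $\eps$. On $(0,T]\times\cA$, define
\[
\Theta=\int\theta_0\,dG,\qquad J=\int\theta_0\varsigma\,dG=-\delta_0\ell^\alpha\ell'\hat J(y/\ell),\qquad r=\ell^\beta\hat J(y/\ell).
\]
By \eqref{data}, $\Theta=\theta_c+\delta_0\ell^\alpha\hat\Theta(y/\ell)$ for $|y|\leq y_0$, and $\Theta=\theta_0$ for $|y|\geq\ell$. By \eqref{label}, $\Theta_t+J_y=0$. The functions $\Theta-\theta_0$ and $r$, their time derivatives up to order three, and $r_y$ tend uniformly to zero as $t\to0$.

\subsection{Uniform estimates for the mean flow}
The function $r$ will be the longitudinal Reynolds stress. Let $\pi=p+\eps^2r$ be the total pressure, and let
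\[
V(t,y,\pi)=\Theta\,(\pi-\eps^2r)^{-1/\gamma}
\]
be the mean specific volume. We look for $\pi$ and a scalar mean velocity $u$ solving
\begin{equation}\label{psys}
\big(V(t,y,\pi)\big)_t=u_y,\qquad\eps^2u_t+u+\pi_y=0,\qquad(\pi,u)|_{t=0}=(p_0,-p_0').
\end{equation}

\begin{lemma}\label{Lmean}
There is $T>0$ such that, for all $\eps\in(0,1]$, \eqref{psys} has a solution in $C^1([0,T]\times\cA)$ with $c\leq\pi-\eps^2r\leq C$ and
\begin{gather}
\|u_t\|_{L^2_tL^2_y}+\|(\pi_t,u_y)\|_{L^4_tL^\infty_y}+\|(\pi,u)\|_{C^{1/4}_{t,y}}\leq C,\label{mean1}\\
|u_t|+|u_y|\leq C/\eps.\label{mean2}
\end{gather}
The same holds if $(\Theta,r)$ is replaced by $(\theta_0,0)$.
\end{lemma}

\begin{proof}
We first mollify $\Theta$ and $r$ in $y$. The substitution $y=\ell\eta$ in the convolution shows that they become smooth in $(t,y)$. The bounds on their time derivatives are preserved. The system is then symmetrizable hyperbolic with smooth coefficients. Its smooth solution persists as long as it is bounded in $C^1$ and $\pi-\eps^2r\geq c$; see \cite{Majda}. We work under the bootstrap assumption $|\pi-p_0|\leq\frac12\min p_0$, with $r\leq\frac14\min p_0$. All constants are independent of the mollification.

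Let $\Gamma=-V_\pi$, which is bounded above and away from zero. Denoting by $V_t$ the partial derivative at fixed $\pi$, we have
\begin{equation}\label{diff}
\Gamma\pi_t+u_y=V_t,\qquad\Gamma\pi_{tt}+u_{ty}=R_1,\qquad\Gamma\pi_{ttt}+u_{tty}=R_2,
\end{equation}
where
\[
|R_1|\leq C(1+\pi_t^2),\qquad|R_2|\leq C(1+|\pi_t|)|\pi_{tt}|+C(1+|\pi_t|^3).
\]
The total time derivative of $\Gamma$ is bounded by $C(1+|\pi_t|)$. Define
\[
\mathcal X=1+\int\big(\Gamma\pi_t^2+\eps^2u_t^2\big)+\eps^2\int\big(\Gamma\pi_{tt}^2+\eps^2u_{tt}^2\big),\qquad
\mathcal D=\int\big(u_t^2+\eps^2u_{tt}^2\big).
\]
At $t=0$, we have $u_t=0$ and $\pi_t=p_0''/\Gamma$. The latter is bounded in $C^1$, because $p_0''$ vanishes near the singular point of $\theta_0$. Thus $\pi_{tt}=R_1/\Gamma$ and $\eps^2u_{tt}=-\pi_{ty}$ are bounded at $t=0$, and $\mathcal X(0)\leq C$.

Multiply the last two equations in \eqref{diff} by $\pi_t$ and $\eps^2\pi_{tt}$. Multiply the first two time derivatives of the velocity equation by $u_t$ and $\eps^2u_{tt}$. The terms with $y$-derivatives cancel after integration, and we get
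\[
\mathcal X'+2\mathcal D\leq C\big(1+\|\pi_t\|_{L^\infty}^2\big)\mathcal X.
\]
Since $\pi_{ty}=-u_t-\eps^2u_{tt}$, the inequality $\|f\|_{L^\infty}^2\leq C\|f\|_{L^2}\|f\|_{H^1}$ gives
\[
\|\pi_t\|_{L^\infty}^2\leq C\big(\mathcal X+\sqrt{\mathcal X\mathcal D}\big).
\]
Hence $\mathcal X'+\mathcal D\leq C\mathcal X^3$, and $\mathcal X+\int_0^t\mathcal D\leq C$ on a uniform time interval. It follows that $u_t$ is bounded in $L^2_tL^2_y$, and $(\pi_t,u_y)$ in $L^4_tL^\infty_y\cap L^\infty_tL^2_y$. In particular $|\pi-p_0|\leq Ct^{3/4}$, which closes the bootstrap.

The bound on $\mathcal X$ also gives $\|(u_t,\pi_{ty},\pi_{tt})\|_{L^2}\leq C/\eps$ at each time. Thus $\|\pi_t\|_{L^\infty}\leq C\eps^{-1/2}$, and \eqref{diff} yields $\|u_{ty}\|_{L^2}\leq C/\eps$. This proves \eqref{mean2}. Interpolation between $u_t\in L^2_tL^2_y$ and $u_y\in L^\infty_tL^2_y$ bounds $u$ in $C^{1/4}$. Since $\pi_y=-u+\mathcal O(\eps)$, we obtain \eqref{mean1} and the $C^1$ bound needed for continuation.

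For fixed $\eps$, the pair $(\pi_t,u_t)$ is bounded in $L^\infty_tH^1_y\cap W^{1,\infty}_tL^2_y$, hence precompact in $C^0$. By the equations, so is $(\pi_y,u_y)$. We can therefore remove the mollification.
\end{proof}

We set $p=\pi-\eps^2r$, $v=V(t,y,\pi)$ and $Z=p^{1/\gamma}=\Theta/v$. Define $X$ by $X_y=v$, $X_t=u$ and $X(0,0)=0$. Since $\int_\cA v\,dy=1$, the relation $x_1=X(t,y)$ is a $C^1$ change of variables from $\cA$ to $\T$. We use it to regard all these quantities as functions on $[0,T]\times\T^d$. Note that $Z\in C^1$.

\subsection{The energy of the fluctuations}
The rate at which the mean flow supplies energy to the mixture is
\[
\mathcal P:=-h(Z)_yJ-\eps^2ru_y.
\]
It is continuous and vanishes for $|y|\geq\ell$. For $|y|<\ell$, \eqref{data} and Lemma \ref{Lmean} give
\[
Zh(Z)_y=p_y=-u-\eps^2u_t-\eps^2r_y=g_0+\mathcal O(t^{1/4}+\eps).
\]
Also $|\eps^2ru_y|\leq C\ell^\beta\hat J(y/\ell)$. By \eqref{scales}, for $T$ and $\eps_0$ small and $\eps\leq\eps_0$,
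\begin{equation}\label{prod}
c\,\ell^\alpha\ell'\hat J(y/\ell)\leq\mathcal P\leq C\ell^\alpha\ell'\hat J(y/\ell).
\end{equation}

\begin{lemma}\label{Lk}
There is a continuous distributional solution $k$ of
\begin{equation}\label{keq}
\frac{\eps^2}2\Big(k_t+\Big(\frac{\ell'}{\ell}\,yk\Big)_y\Big)+k=\mathcal P
\end{equation}
such that $c\,\ell^{1+\alpha}\hat J(y/\ell)\leq k\leq C\ell^\alpha\ell'\hat J(y/\ell)$.
\end{lemma}

\begin{proof}
For $\tilde k(t,\eta)=\ell\,k(t,\ell\eta)$, the equation becomes
\[
\frac{\eps^2}2\tilde k_t+\tilde k=\ell\,\mathcal P(t,\ell\eta).
\]
We solve it with $\tilde k(0,\eta)=0$. Since $\ell^{1+\alpha}\ell'$ is increasing, \eqref{prod} gives the upper bound. Since $\ell\leq\ell'$ and $\eps\leq1$, the function $c'\ell^{2+\alpha}\hat J(\eta)$ is a subsolution for small $c'>0$. This gives the lower bound.
\end{proof}

\subsection{The averaged solution}
Let $\Omega\subset(0,T)\times\T^d$ be the layer $\{|y|<\ell(t)\}$. Define $S=\operatorname{diag}(S_1,S_2,\dots,S_2)$ and $q$ by
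\[
S_1=vr-v^2\int\varsigma^2dG,\qquad S_2=\frac{k-vr}{d-1},\qquad q=v\frac{\ell'}\ell\,yk-v^3\int\varsigma^3dG.
\]
They vanish outside $\Omega$. On $(0,T)\times\T^d$, consider the moment field
\[
N^0(\chi)=\frac1v\int\chi(\theta_0(a))\,P\big((u+v\varsigma)e_1,\,S,\,qe_1\big)\,G(t,y,da).
\]
It satisfies $f_\theta=Z$ and is pure outside $\Omega$. As $t\to0$, each $N^0(\chi)$ converges uniformly to the corresponding moment of the initial data.

\begin{lemma}\label{Lsub}
The field $N^0$ satisfies \eqref{mom} and $L_\chi N^0=0$ for all $\chi$. For $T$ small, its restriction to $\Omega$ satisfies the assumptions of Proposition \ref{Pci}, with $R$ independent of $\eps$.
\end{lemma}

\begin{proof}
The identities $L_\chi N^0=0$ follow from \eqref{label} and \eqref{lag}. Since $\int\varsigma\,dG=0$, the matrix $\Pi_1$ is diagonal and
\begin{gather*}
j_1=\frac uv\,e_1,\qquad j_\theta=(Zu+J)e_1,\qquad(\Pi_1)_{11}=\frac{u^2}v+r,\qquad\tr\Pi_1=\frac{u^2+k}v,\\
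Q_1=\Big(\frac{u^2+k}v\,u+2ru+\frac{\ell'}\ell\,yk\Big)e_1.
\end{gather*}
The transverse momentum equations are trivial. By \eqref{lag}, the longitudinal one is the second equation in \eqref{psys}, and the energy equation is equivalent to
\[
\Big(\frac{\eps^2}2(u^2+k)+vH(Z)\Big)_t+\Big(\pi u+h(Z)J+\frac{\eps^2\ell'}{2\ell}\,yk\Big)_y=-u^2-k.
\]
We have $\eps^2uu_t+u^2=-u\pi_y$ and
\[
\big(vH(Z)\big)_t=h(Z)\Theta_t-pv_t=-h(Z)J_y-pu_y.
\]
With these identities, the energy equation reduces to \eqref{keq}.

In $\Omega$, write $\hat J=\hat J(y/\ell)>0$. By \eqref{ker}, $|\varsigma|\leq C\ell'$ and $\int\varsigma^2dG\leq C(\ell')^2\hat J$. Lemma \ref{Lk} and \eqref{scales} then give, for $T$ small,
\[
\lambda_{\min}(S)\geq c\ell^\beta\hat J,\qquad|q|\leq C(\ell')^2\hat J<\lambda_{\min}(S),\qquad|u+v\varsigma|+\tr S\leq C.
\]
By Lemma \ref{Lcone}, the function
\[
M^0(z,a)=\frac{\hat G(y/\ell,a/\ell)}{v\ell}\,P\big((u+v\varsigma)e_1,S,qe_1\big)
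\]
takes values in $\inte\cC_R\cup\{0\}$ for a uniform $R$. It is continuous on $\Omega\times\cA$, because $\varsigma$ is bounded and is continuous where $\hat G>0$. With $\theta(a)=\theta_0(a)$, its moment field is $N^0$.
\end{proof}

\subsection{Conclusion}
We replace $N^0$ in $\Omega$ by the pure fields of Proposition \ref{Pci}. The differences are neutral on all of $\R\times\T^d$, so the weak formulations are preserved together with their initial terms. We obtain adiabatic solutions of \eqref{Euler} with the prescribed data, with pressure $p^\eps=p$, with $|u^\eps|\leq R$, and with $\min\theta_0\leq\theta^\eps\leq\max\theta_0$. There are infinitely many of them, since they accumulate at $N^0$, which is not pure.

Suppose that \eqref{fail} is false for some $t_*$ and some weak solution $(\rho^*,u^*,p^*)$. Then $p^\eps\to p^*$ in $L^1((0,t_*)\times\T^d)$ along a sequence. By \eqref{mean1}, we may assume that $(\pi,u,v)$ converges uniformly and that $X$ converges in $C^1$. Denote by $\bar\rho$ and $\bar u$ the Eulerian limits of $1/v$ and $ue_1$. On $(0,t_*)\times\T^d$, Lemma \ref{Lsub} gives in the limit
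\[
\pa_t\bar\rho+\dive(\bar\rho\bar u)=0,\qquad\bar\rho\bar u=-\na p^*,\qquad\pa_tZ^*+\dive(Z^*\bar u)=-\pa_{x_1}J.
\]
Both $\bar\rho$ and $\rho^*$ solve $\pa_t\rho=\Delta p^*$ with datum $\rho_0$. Hence $\bar\rho=\rho^*$ and $\bar u=u^*$, and \eqref{Darcy} forces $\pa_{x_1}J=0$. But for each $t>0$, the function $J=-\delta_0\ell^\alpha\ell'\hat J(y/\ell)$ is negative inside the layer and zero outside. This contradiction proves (ii).

For (i), we use Lemma \ref{Lmean} with $(\Theta,r)=(\theta_0,0)$. The computation of Lemma \ref{Lsub}, with $G=\delta_y$ and $J=k=0$, shows that $(1/v,ue_1,\pi)$ is an adiabatic solution. By \eqref{mean1}, it converges uniformly, along a sequence, to a solution of \eqref{Darcy} satisfying \eqref{regu}. The potential temperature of this solution is $\theta_0(y)$, which is $C^\alpha$ in $x_1$ uniformly in time. \qed

\end{document}
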